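\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}

\title[The collapsed phase of the annealed charged polymer]
{Droplet formation throughout the collapsed phase\\ of the annealed charged polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

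\begin{abstract}
We study a random walk on $\Z^d$, $d\ge2$, whose monomers carry biased random charges and interact when they meet. The annealed model has an extended phase and a collapsed phase. We prove two results in the whole interior of the collapsed phase:
\\
-- The excess partition function is $\exp(-(\chi_d+o(1))\,n/\alpha_n^2)$, where $\alpha_n=(n/\log n)^{1/(d+2)}$ and $\chi_d$ is an explicit constant that depends only on the dimension. This was conjectured by Berger, den Hollander and Poisat.
\\
-- All but $o(n)$ of the $n$ monomers lie in one ball of radius $\rho_d\alpha_n$, with $\rho_d$ explicit. Their density there is the square of the principal Dirichlet eigenfunction.

The collapsed phase is defined only by the vanishing of an exponential rate, and in this phase the walk may still be rewarded for visiting new sites. We turn the vanishing of the rate into a finite volume inequality by a reflection argument, and we combine this inequality with a change of measure adapted to the local times.
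\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

A {\sl polyampholyte} is a polymer whose monomers carry electric charges of both signs. In a salty solvent the Coulomb force is screened, so two monomers interact only on contact. They repel if their charges have the same sign and they attract otherwise. Suppose that one sign is favored, and that the charges can adapt to the shape of the chain. Two strategies then compete:
\smallskip

\begin{itemize}
\item[1--] The chain keeps its excess charge. Contacts are then repulsive on average, and the chain spreads out over a number of sites comparable to its length.
\item[2--] The chain gives up its excess charge. It can then fold into a small region, where each site hosts many monomers whose charges nearly cancel.
\end{itemize}
\smallskip

The lattice model for this competition goes back to Kantor and Kardar \cite{KK}. Its annealed version with a bias has been studied in \cite{CHPP} for $d=1$ and in \cite{BHP} for $d\ge2$, and each strategy prevails on one side of a critical curve. This paper describes the folded state for $d\ge2$, arbitrarily close to that curve.

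\subsection{The model}
Fix $d\ge2$. Let $S=\{S_i\}_{i\ge1}$ be the simple random walk on $\Z^d$ with $S_1=0$, and denote its law by $\bP$. The charges $\omega=\{\omega_i\}_{i\ge1}$ are IID with law $\bbP$, and
\begin{equation}\label{eq:charges}
M(\delta):=\bbE[e^{\delta\omega_1}]<\infty\quad\text{for all }\delta\in\R,
\qquad \bbE[\omega_1]=0,\qquad \bbE[\omega_1^2]=1 .
\end{equation}
For $\delta\ge0$, let $\bbP^\delta$ be the IID law whose marginal has density $e^{\delta\omega_1}/M(\delta)$ with respect to that of $\bbP$. The {\sl polymer measure} at inverse temperature $\beta>0$ is
\begin{equation}\label{eq:model}
\frac{\dd\bP_n^{\delta,\beta}}{\dd(\bbP^\delta\otimes\bP)}
:=\frac{e^{-\beta\mathcal H_n}}{Z_n^{\delta,\beta}},
\qquad
\mathcal H_n:=\sum_{i,j=1}^n\omega_i\omega_j\ind_{\{S_i=S_j\}} .
\end{equation}
We record three points about this definition.
\begin{enumerate}
\item It is the model of \cite{BHP}, translated so that the first monomer sits at the origin.
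\item The terms $i=j$ are included. Hence $\mathcal H_n$ is the sum over the sites of the square of the total charge at the site.
\item The partition function $Z_n^{\delta,\beta}$ is an average over both the walk and the charges, that is, the model is {\sl annealed}.
\end{enumerate}
The local times and the size of the range are denoted by
\[
\ell_n(x):=\sum_{i=1}^n\ind_{\{S_i=x\}},\qquad R_n:=|\{x:\ell_n(x)>0\}| .
\]

\subsection{The free energy and the two phases}
Set $\Omega_\ell:=\omega_1+\dots+\omega_\ell$. Integrating out the charges gives the {\sl excess partition function}
\begin{equation}\label{eq:Zstar}
Z_n^*(\delta,\beta):=M(\delta)^nZ_n^{\delta,\beta}
=\bE\Big[\prod_{x\in\Z^d}g(\ell_n(x))\Big],
\qquad
g(\ell)=g_\beta(\ell):=\bbE\big[e^{\delta\Omega_\ell-\beta\Omega_\ell^2}\big],
\end{equation}
with $g(0)=1$. The {\sl excess free energy} is
\[
F^*(\delta,\beta):=\limsup_{n\to\infty}\frac1n\log Z_n^*(\delta,\beta).
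\]
It is nonnegative, it is nonincreasing in $\beta$, and it vanishes for large $\beta$, see \cite{BHP}. The polymer is called
\begin{itemize}
\item[-] {\sl extended} if $F^*(\delta,\beta)>0$;
\item[-] {\sl collapsed} if $F^*(\delta,\beta)=0$.
\end{itemize}
The critical curve is $\beta_c(\delta):=\inf\{\beta>0:F^*(\delta,\beta)=0\}$.

A short computation suggests what happens in the collapsed phase. Put
\begin{equation}\label{eq:scales}
\alpha_n:=\Big(\frac n{\log n}\Big)^{1/(d+2)},
\qquad
v_n:=\frac n{\alpha_n^2}=\alpha_n^d\log n .
\end{equation}
Let $\kappa_d$ be the volume of the unit ball of $\R^d$, and let $\lambda_d$ be the principal Dirichlet eigenvalue of $-\Delta$ on this ball. On the logarithmic scale, confining the walk to a ball of radius $r\alpha_n$ costs about $\lambda_dv_n/(2dr^2)$. Since $g(\ell)$ has order $\ell^{-1/2}$, each site of the ball costs about $(\log n)/(d+2)$. The total cost is about $I(r)v_n$, where
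\begin{equation}\label{eq:I}
I(r):=\frac{\lambda_d}{2d\,r^2}+\frac{\kappa_d\,r^d}{d+2}.
\end{equation}
The unique minimizer of $I$ and the minimum value are
\begin{equation}\label{eq:constants}
\rho_d:=\Big(\frac{(d+2)\lambda_d}{d^2\kappa_d}\Big)^{1/(d+2)},
\qquad
\chi_d:=I(\rho_d)=\frac{\kappa_d\,\rho_d^{\,d}}2 .
\end{equation}

\subsection{From the free energy to the droplet}
Berger, den Hollander and Poisat \cite{BHP} conjectured that this scaling governs the entire interior of the collapsed phase. Our first result proves their conjecture for the partition function.

\begin{theorem}[\bf Asymptotics of the partition function]\label{th:Z}
Let $d\ge2$, $\delta\ge0$ and $\beta>\beta_c(\delta)$. Then
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac1{v_n}\log Z_n^*(\delta,\beta)=-\chi_d .
\end{equation}
\end{theorem}

The limit depends neither on $(\delta,\beta)$ nor on the law of the charges. The same is true of the shape of the polymer. Let $u\ge0$ be the principal Dirichlet eigenfunction of the ball of radius $\rho_d$ centered at the origin, normalized in $L^2$ and extended by zero. The rescaled density of monomers is
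\[
D_n(y):=\frac{\alpha_n^d}{n}\,\ell_n(\lfloor\alpha_ny\rfloor),\qquad y\in\R^d .
\]

\begin{theorem}[\bf Shape of the droplet]\label{th:shape}
Let $d\ge2$, $\delta\ge0$ and $\beta>\beta_c(\delta)$. For every $\zeta>0$ there is $c>0$ such that, for all large $n$,
\begin{equation}\label{eq:shape}
\bP_n^{\delta,\beta}\Big(\inf_{z\in\R^d}\big\|D_n-u^2(\cdot-z)\big\|_{L^1(\R^d)}>\zeta\Big)\le e^{-cv_n}.
\end{equation}
\end{theorem}

In particular the chain is subdiffusive in the following sense. If $i$ and $j$ are chosen independently and uniformly in $\{1,\dots,n\}$, then $(S_i-S_j)/\alpha_n$ converges in law to the difference of two independent points with density $u^2$.

\begin{rem}
The picture proposed in \cite{BHP} also includes a scaling limit for the trajectory, namely a Brownian motion conditioned to stay in a ball with a random center. We do not prove this. Theorem~\ref{th:shape} leaves $o(n)$ monomers uncontrolled, and it does not locate the ball with respect to the first monomer.
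\end{rem}

\subsection{Earlier results and the role of the bias}
Theorem~\ref{th:Z} belongs to a line of results that starts with the work of Donsker and Varadhan \cite{DV} on the walk penalized by its range. For that model and its Brownian analogue, localization in a ball was proved in \cite{Bo,Sz,Po} and studied further in \cite{BC,DFSX}. For unbiased Gaussian charges, $g$ is a Laplace transform and \eqref{eq:Zstar} is a moment of the parabolic Anderson model. The scale $\alpha_n$ then comes from the work of Biskup and K\"onig \cite{BK}, see \cite[Ch.~8]{dH}.

In these models every visited site carries a penalty. The classical argument is therefore suited to the part of the collapsed phase in which $g\le1$, cf.\ \cite{BHP}. With a bias, $g(\ell)$ can exceed one for small $\ell$, and this reward is what drives the transition. One must then exclude that the droplet profits from a dilute halo. The definition of the collapsed phase bounds such a profit only by $e^{o(n)}$, whereas \eqref{eq:main} requires the bound $e^{o(v_n)}$.

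Proposition~\ref{pr:box} closes this gap. It says that, when the free energy vanishes, a family of paths crossing a cube can gain at most a boundary term. This term grows only logarithmically in the side of the cube and in the number of crossings of each boundary edge that is used. If the gain were larger, we could repeat it by reflections and build one long walk with positive free energy.

Three classical devices enter the proof of that proposition. The tiling by reflections is borrowed from chessboard estimates \cite{FL}. The exchange of the tails of two paths is the one of Karlin and McGregor \cite{KM}. The paths are assembled into a single walk by the last exit criterion of van Aardenne-Ehrenfest and de Bruijn \cite{AEB}. Inside the droplet we use the change of measure of Donsker and Varadhan, with a rounded square root of the local times as test function.

\subsection{Outline of the paper}
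Section~\ref{sec:weight} contains the properties of $g$ that we need and the lower bound in Theorem~\ref{th:Z}. In Section~\ref{sec:box} we prove the finite volume inequality. In Section~\ref{sec:moment} we deduce from it an exponential moment estimate for the whole polymer. In Section~\ref{sec:var} we solve the resulting variational problem and complete the proofs.

Constants $c$ and $C$ may change from line to line. They never depend on $n$.

\section{The one-site weight and the lower bound}
\label{sec:weight}

The charges enter our proofs only through the next lemma.

\begin{lemma}\label{lem:g}
Fix $\delta\ge0$ and $\beta>0$.
\begin{enumerate}
\item There are $c,C>0$ such that $c\le g(\ell)\sqrt{1+\ell}\le C$ for all $\ell\ge0$.
\item If $\beta>\beta_c(\delta)$, then for all sufficiently small $\eta\in(0,1/2)$ the weight
\[
G(\ell):=g(\ell)\,(1+\ell)^\eta
\]
satisfies
\begin{equation}\label{eq:Gsub}
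\limsup_{n\to\infty}\frac1n\log\bE\Big[\prod_xG(\ell_n(x))\Big]\le0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The Berry--Esseen theorem gives $\bbP(k<\Omega_\ell\le k+1)\le C\ell^{-1/2}$ for all $k\in\Z$ and $\ell\ge1$. Summing against $e^{\delta s-\beta s^2}$ yields the upper bound in (1). The same theorem shows that, for a large enough constant $A$,
\begin{equation}\label{eq:BE}
\bbP(1<\Omega_\ell\le A)\ge\ell^{-1/2}\qquad\text{for all }\ell\ge A^2 .
\end{equation}
Since $g$ is positive, the lower bound in (1) follows.

For (2), pick $\beta'\in(\beta_c(\delta),\beta)$. For every $\ell\ge1$ we have $g_{\beta'}(\ell)>g(\ell)$, because $\Omega_\ell$ is not identically zero. By \eqref{eq:BE}, $g_{\beta'}(\ell)-g(\ell)\ge c\ell^{-1/2}$ for large $\ell$. In view of (1), there is $b>0$ such that $g_{\beta'}(\ell)\ge e^bg(\ell)$ for all $\ell\ge1$. Using (1) again, for $\ell\ge1$ and $\eta$ small,
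\[
g_{\beta'}(\ell)^{1-2\eta}\ \ge\ e^{b(1-2\eta)}\,C^{-2\eta}\,g(\ell)\,(1+\ell)^\eta\ \ge\ G(\ell).
\]
By Jensen's inequality the expectation in \eqref{eq:Gsub} is at most $Z_n^*(\delta,\beta')^{1-2\eta}$. Since $F^*(\delta,\beta')=0$, this proves (2).
\end{proof}

By part (1), the weight $G$ also satisfies
\begin{equation}\label{eq:Greg}
G(0)=1,\qquad G(\ell)\le C(1+\ell)^{\eta-1/2},\qquad G(\ell+1)\ge c\,G(\ell).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:Z}, lower bound]
Let $B_n:=\{x\in\Z^d:|x|\le\rho_d\alpha_n\}$. On the event that $S_1,\dots,S_n\in B_n$, Lemma~\ref{lem:g}(1) and the concavity of the logarithm give
\[
\sum_x\log g(\ell_n(x))\ \ge\ -C|B_n|-\frac{|B_n|}2\log\Big(1+\frac n{|B_n|}\Big)
=-\Big(\frac{\kappa_d\rho_d^{\,d}}{d+2}+o(1)\Big)v_n .
\]
Since $1\ll\alpha_n\ll\sqrt n$, the standard small ball estimate for the simple random walk (see \cite{DV}) shows that this event has probability $\exp\big(-(\lambda_d/(2d\rho_d^2)+o(1))v_n\big)$. Hence $\liminf_nv_n^{-1}\log Z_n^*\ge-I(\rho_d)=-\chi_d$.
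\end{proof}

\section{A finite volume inequality}
\label{sec:box}

In this section $G$ is a fixed positive weight that satisfies \eqref{eq:Gsub} and \eqref{eq:Greg}.

\subsection{Strands and bundles}
A {\sl box} $Q\subset\Z^d$ is a product of $d$ finite intervals. An {\sl entrance} of $Q$ is a directed edge from $Q^c$ to $Q$, and an {\sl exit} is a directed edge from $Q$ to $Q^c$. Both are called {\sl gates}. Each gate crosses one of the $2d$ faces of $Q$.

A {\sl strand} in $Q$ is a nearest neighbor path $\gamma=(\gamma_0,\dots,\gamma_{k+1})$, $k\ge1$, such that $\gamma_1,\dots,\gamma_k\in Q$ and $\gamma_0,\gamma_{k+1}\notin Q$. It starts with an entrance and ends with an exit. We say that it {\sl visits} $\gamma_1,\dots,\gamma_k$, and we set $|\gamma|:=k$.

A {\sl boundary datum} is a function $m$ from the gates to $\{0,1,2,\dots\}$ whose sum over the entrances equals its sum over the exits. A gate $e$ is {\sl used} if $m(e)>0$. The reversed datum $m^*$ is defined by $m^*(x,y):=m(y,x)$.

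A {\sl bundle} with datum $m$ is a family of strands $\gamma^{e,i}$, labeled by the entrances $e$ and the integers $1\le i\le m(e)$, such that $\gamma^{e,i}$ starts with $e$ and exactly $m(e')$ strands end with each exit $e'$. Its {\sl weight} is
\begin{equation}\label{eq:weight}
\prod_{e,i}(2d)^{-|\gamma^{e,i}|}\ \prod_{x}G(\ell(x)),
\end{equation}
where $\ell(x)$ is the total number of visits to $x$. We denote by $W_Q(m)$ the total weight of the bundles with datum $m$. It is finite because $G$ is bounded.

A bundle is {\sl connected} if the visited sites, with the steps made between them, form a connected graph. Equivalently, its strands cannot be divided into two nonempty groups that visit disjoint sets. We denote by $W^{\rm c}_Q(m)$ the total weight of the connected bundles with datum $m$.

Finally we set
\[
r_Q(m):=\Bigg(\frac{\prod_{e\text{ exit}}m(e)!}{\prod_{e\text{ entrance}}m(e)!}\Bigg)^{1/2}.
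\]
A multiset of strands with datum $m$ and multiplicities $k_1,k_2,\dots$ can be labeled in exactly $\prod_{e\text{ entrance}}m(e)!\big/\prod_jk_j!$ ways. Reversing all strands is a bijection from the multisets with datum $m$ to those with datum $m^*$, and it preserves weights, multiplicities and connectedness. Therefore $W_Q(m^*)=r_Q(m)^2W_Q(m)$, that is,
\begin{equation}\label{eq:reverse}
r_Q(m)\,W_Q(m)=\sqrt{W_Q(m)\,W_Q(m^*)} .
\end{equation}
The same identity holds for $W_Q^{\rm c}$.

\begin{proposition}[\bf Finite volume inequality]\label{pr:box}
There is $C_0=C_0(d,G)$ such that, for every $L\ge2$, every cube $Q$ of side $L$ and every boundary datum $m$,
\begin{equation}\label{eq:box}
r_Q(m)\,W_Q(m)\ \le\prod_{e:\,m(e)>0}\big(L^{C_0}\,m(e)\big).
\end{equation}
\end{proposition}

\subsection{The reflection argument}
We start with the connected bundles that cross every face. Set $A_L:=4d^2L^{3d}+2$.

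\begin{lemma}\label{lem:tile}
Let $Q$ be a box with sides at most $L$. Let $m$ be a boundary datum with $p$ used gates, at least one on each face. Then
\[
r_Q(m)\,W_Q^{\rm c}(m)\ \le\ A_L^{2p}\prod_{e:\,m(e)>0}m(e).
\]
\end{lemma}

\begin{proof}
Fix $T<\infty$. Let $W_T(m)$ be the total weight of the connected bundles with datum $m$ that make at most $T$ visits in all. Let $N$ be a large even integer. In this proof the constants in $O(\cdot)$ and $o(\cdot)$ may depend on $Q$, $m$ and $T$.

\smallskip\noindent{\it Step 1: the tiling.}
Reflect $Q$ repeatedly in the hyperplanes that bisect its gates. This gives boxes $Q_z$, $z\in\{0,\dots,N-1\}^d$, which tile a large box $\Lambda$. Give $Q_z$ the image of $m$ if $z_1+\dots+z_d$ is even, and the image of $m^*$ otherwise. The reflection that exchanges two adjacent boxes reverses each gate between them. Hence the data of the two boxes agree on these gates, and all the data together define one function $\bar m$ on the gates of the tiling.

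On each face of $\Lambda$, group the boxes along that face into adjacent pairs. This is possible because $d\ge2$ and $N$ is even. The two boxes of a pair show the same face of $Q$ to the outside, one with datum $m$ and the other with datum $m^*$. So the pair has equally many exits and entrances through this face of $\Lambda$, counted with multiplicity. We join these exits to these entrances by fixed paths of bounded length that run just outside $\Lambda$, and we call them {\sl outer strands}.

A {\sl system} is a family of strands, each lying in one box $Q_z$ or outside $\Lambda$, such that exactly $\bar m(e)$ strands start with each gate $e$ and exactly $\bar m(e)$ strands end with it. The strands that start with $e$ are labeled $1,\dots,\bar m(e)$. The weight of a system is defined as in \eqref{eq:weight}.

Let $\cX$ be the set of systems that consist of the fixed outer strands and, in each box, of a connected bundle with at most $T$ visits. The weights of different boxes multiply, and the outer strands make $O(N^{d-1})$ visits. Thus
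\begin{equation}\label{eq:X}
\mathrm{weight}(\cX)\ \ge\ \big(W_T(m)\,W_T(m^*)\big)^{N^d/2}\,e^{-O(N^{d-1})}.
\end{equation}

\smallskip\noindent{\it Step 2: making the system connected.}
The {\sl gate graph} of a system is the directed multigraph whose vertices are the used gates and which has one arc for each strand, from its first gate to its last gate. It has at most $pN^d$ vertices, and at each vertex the in-degree equals the out-degree. Hence every arc lies on a directed cycle, and deleting one arc from a connected component leaves that component connected.

Suppose that, in some box, a site $x$ is visited by strands that start with two distinct entrances $e$ and $e'$. Among the strands that start with $e$ and visit $x$, take the one with the smallest label, and do the same for $e'$. The {\sl switch} $(x,e,e')$ exchanges the parts of these two strands that follow their first visits to $x$.

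A switch preserves the multiset of steps. It therefore preserves the weight, the boundary datum and the connectedness of the bundle. It also preserves the set of labels of the strands that visit $x$, so it is its own inverse. If $e$ and $e'$ lie in different components of the gate graph, the switch deletes one arc from each component and adds two arcs between them. It then merges these two components and leaves the others unchanged.

Take a system in $\cX$ and go through the boxes in a fixed order. Suppose that the strands of the current box do not all lie in one component. Since the bundle is connected, two strands from different components share a site, and we perform a switch that merges these components. We repeat this until all strands of the box lie in one component, and then we pass to the next box. Adjacent boxes share a used gate, so the final gate graph is connected.

At most $pN^d$ switches are made. We record them as a word, in which each letter is either a switch in the current box or the instruction to pass to the next box. A box admits at most $L^d(2dL^d)^2$ switches, so there are at most $A_L-1$ letters. The word has length at most $(p+1)N^d\le2pN^d$, and together with the final system it determines the initial one.

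Let $\cY$ be the set of all systems with a connected gate graph and at most $(T+1)N^d$ visits. We have shown that, for large $N$,
\begin{equation}\label{eq:XY}
\mathrm{weight}(\cX)\ \le\ A_L^{2pN^d}\,\mathrm{weight}(\cY).
\end{equation}

\smallskip\noindent{\it Step 3: from a connected system to one walk.}
Fix a used gate $e_0$. Start from $e_0$, and on the $i$-th departure from a gate follow the strand with label $i$. We call a system a {\sl tour} if this procedure runs through all its strands. The last exit criterion \cite{AEB} states that this happens whenever the arcs with the largest label at the gates $e\ne e_0$ form a spanning tree directed towards $e_0$.

A connected multigraph with equal in- and out-degrees is strongly connected, so it contains such a tree. Hence a uniformly random relabeling of any system in $\cY$ is a tour with probability at least $\prod_e\bar m(e)^{-1}$, the product being over the used gates. Relabeling preserves both $\cY$ and the weights. Therefore
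\begin{equation}\label{eq:YT}
\mathrm{weight}(\cY)\ \le\ \Big(\prod_{e:\,m(e)>0}m(e)\Big)^{N^d}\,\mathrm{weight}(\text{tours in }\cY).
\end{equation}

A tour with $k$ visits is a closed walk of $k$ steps that begins with $e_0$. This walk determines the tour: cut it at the gates and label the strands in order of appearance. By \eqref{eq:Gsub},
\begin{equation}\label{eq:tours}
\mathrm{weight}(\text{tours in }\cY)\ \le\sum_{k\le(T+1)N^d}\bE\Big[\prod_xG(\ell_k(x))\Big]\ \le\ e^{o(N^d)} .
\end{equation}

Combine \eqref{eq:X}--\eqref{eq:tours} and take the $N^d$-th root. Letting $N\to\infty$ and then $T\to\infty$, we get the claim from \eqref{eq:reverse}.
\end{proof}

\subsection{General bundles}

\begin{proof}[Proof of Proposition~\ref{pr:box}]
If $m=0$, both sides of \eqref{eq:box} equal one. So assume that $m$ has $p\ge1$ used gates.

Consider first a connected bundle with datum $m$. In each of the $2d$ coordinate directions, choose a visited site that is extreme in that direction. There are at most $L^{2d^2}$ possible lists of such sites. The list determines the smallest box $Q'\subset Q$ that contains all visited sites, and the bundle is also a bundle in $Q'$.

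On each face of $Q'$ without a used gate, add the strand $(y,x,y)$, where $x$ is the chosen site on that face and $y$ is its neighbor across the face. For a given list this operation is injective, and by \eqref{eq:Greg} it lowers the weight by at most a constant factor. The result is a connected bundle in $Q'$. Its datum $m'$ is determined by the list, uses every face, and equals one on the new gates, of which there are at most $4d$. In particular $r_{Q'}(m')=r_Q(m)$. Lemma~\ref{lem:tile} gives
\begin{equation}\label{eq:conn}
r_Q(m)\,W_Q^{\rm c}(m)\ \le\ C\,L^{2d^2}A_L^{2(p+4d)}\prod_{e:\,m(e)>0}m(e)
\ \le\prod_{e:\,m(e)>0}\big(L^{C_1}m(e)\big),
\end{equation}
with $C_1=C_1(d,G)$.

A general bundle splits into connected bundles that visit disjoint sets, and its weight is the product of their weights. All strands through a given gate share a site, so they belong to the same part. The splitting thus induces a partition of the used gates, and $r_Q(m)$ factorizes over the blocks of this partition. There are at most $p^p\le(4dL^{d-1})^p$ partitions. Applying \eqref{eq:conn} to each block proves \eqref{eq:box}.
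\end{proof}

\section{An exponential moment estimate}
\label{sec:moment}

Set $K=K_n:=\lfloor\alpha_n/\log n\rfloor$, so that $\log K_n\sim(\log n)/(d+2)$. For a finitely supported function $f$ on $\Z^d$ we define
\begin{equation}\label{eq:J}
\cE(f):=\frac1{2d}\sum_{\{x,y\}}\big(f(x)-f(y)\big)^2,
\qquad
J_n(f):=\cE(f)+|\supp f|\,\log K_n,
\end{equation}
where the sum is over the undirected edges. The dense part of the polymer is described by the integer valued function
\begin{equation}\label{eq:fn}
f_n(x):=\Big(\big\lfloor\sqrt{\ell_n(x)}\big\rfloor-K_n\Big)_+ .
\end{equation}
The next proposition says that the polymer pays almost the full cost $J_n(f_n)$, whatever it does outside the support of $f_n$.

\begin{proposition}\label{pr:moment}
Let $\beta>\beta_c(\delta)$ and $\varepsilon\in(0,1)$. There are $a>0$ and $C<\infty$ such that, for all large $n$,
\begin{equation}\label{eq:moment}
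\bE\Big[\exp\big((1-\varepsilon)J_n(f_n)+aR_n\big)\prod_xg(\ell_n(x))\Big]\ \le\ n^C .
\end{equation}
\end{proposition}

The proof takes the rest of this section. Put $t:=\varepsilon/4$. Choose $\eta\in(0,t]$ as in Lemma~\ref{lem:g}(2), let $G$ be the corresponding weight, and let $C_0$ be given by Proposition~\ref{pr:box}. We take $a:=\frac\eta2\log2$. With
\[
\cL:=\sum_x\log(1+\ell_n(x))
\]
we then have
\begin{equation}\label{eq:gG}
e^{aR_n}\prod_xg(\ell_n(x))\ \le\ e^{-\eta\cL/2}\prod_xG(\ell_n(x)).
\end{equation}
Next we fix an integer $L\ge2$ so large that
\begin{equation}\label{eq:L}
q:=\frac{\eta L}{4d}-2(1+C_0\log_2L)
\quad\text{satisfies}\quad
q\ge2\ \text{ and }\ 24\,d\,L^{d-1}\,2^{3-q}\le\frac12 .
\end{equation}
From now on, constants may depend on $t$, $\eta$ and $L$.

\subsection{Cutting the path}
There are $L^d$ translates of the partition of $\Z^d$ into cubes of side $L$. A given directed edge is a gate for a fraction $1/L$ of them. The walk crosses the edge $(x,y)$ at most $\ell_n(x)$ times. So for every path $(S_1,\dots,S_n)$ there is a partition for which
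\begin{equation}\label{eq:offset}
\sum_{e\text{ gate}}\log\big(1+\text{number of crossings of }e\big)\ \le\ \frac{2d}L\,\cL .
\end{equation}
It is enough to fix one partition and to bound the contribution to \eqref{eq:moment} of the paths that satisfy \eqref{eq:offset}.

Let $\mathbf e_1$ be the first coordinate vector. We prolong the path backwards from $S_1$ in the direction $-\mathbf e_1$, and forwards from $S_n$ in the direction $\mathbf e_1$, in each case until a gate has been crossed. This gives a path
\[
\gamma=(\gamma_0,\gamma_1,\dots,\gamma_{k+1}),\qquad n\le k\le n+2L,
\]
whose first step $e_-$ and last step $e_+$ are gates. The backward part depends only on the partition, so $e_-$ is fixed and $\gamma$ determines $(S_1,\dots,S_n)$.

Let $\hat\ell$ be the local time of $(\gamma_1,\dots,\gamma_k)$. Let $m(e)$ be the number of times that $\gamma$ crosses the gate $e$, and set
\[
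B(m):=\sum_e\log(1+m(e)).
\]
By \eqref{eq:offset}, $B(m)\le2d\cL/L+2\log2$. Together with \eqref{eq:Greg} and \eqref{eq:gG}, this gives
\begin{equation}\label{eq:extend}
(2d)^{-(n-1)}\,e^{aR_n}\prod_xg(\ell_n(x))
\ \le\ C\,e^{-\frac{\eta L}{4d}B(m)}\,(2d)^{-k}\prod_xG(\hat\ell(x)).
\end{equation}

\subsection{The change of measure}
Fix a possible value $f$ of $f_n$, and write $H:=\supp f$ and $\varphi:=K+f$. For large $n$ we have $1\le\varphi\le n$. We introduce the transition kernel
\[
p^\varphi(x,y):=\frac{\varphi(y)}{2d\,P\varphi(x)}\quad(y\sim x),
\qquad\text{where}\qquad
P\varphi(x):=\frac1{2d}\sum_{z\sim x}\varphi(z).
\]
For any path $\gamma=(\gamma_0,\dots,\gamma_{k+1})$ put $p^\varphi(\gamma):=\prod_{i=1}^kp^\varphi(\gamma_i,\gamma_{i+1})$. Then
\begin{equation}\label{eq:RN}
(2d)^{-k}=p^\varphi(\gamma)\,\frac{\varphi(\gamma_1)}{\varphi(\gamma_{k+1})}\prod_x\Big(\frac{P\varphi(x)}{\varphi(x)}\Big)^{\hat\ell(x)} .
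\end{equation}

Assume that $f_n=f$ and set $\psi:=\ell_n/\varphi$. Since $\log s\le s-1$,
\begin{equation}\label{eq:parts}
\sum_x\ell_n(x)\log\frac{P\varphi(x)}{\varphi(x)}
\ \le\ -\frac1{2d}\sum_{\{x,y\}}\big(\varphi(x)-\varphi(y)\big)\big(\psi(x)-\psi(y)\big).
\end{equation}
Note that $\varphi=\max(K,\lfloor\sqrt{\ell_n}\rfloor)$. Hence $\psi\le\varphi+2$ everywhere, and $\psi\ge\varphi$ on $H$. If $s:=\varphi(x)-\varphi(y)>0$, then $x\in H$, and the corresponding term of the last sum in \eqref{eq:parts} is at least
\[
s^2-2s\ \ge\ (1-t)s^2-1/t .
\]
There are at most $2d|H|$ such edges. The ratio $\varphi(\gamma_1)/\varphi(\gamma_{k+1})$ and each of the at most $2L$ added visits contribute a factor of at most $n$ to \eqref{eq:RN}. We conclude that
\begin{equation}\label{eq:tilt}
(2d)^{-k}\ \le\ n^C\exp\big(-(1-t)\cE(f)+|H|/t\big)\,p^\varphi(\gamma).
\end{equation}

We call a cube {\sl heavy} if it contains a site of $H$ or a neighbor of such a site, and {\sl light} otherwise. At the sites of a light cube, $p^\varphi$ is the simple random walk kernel. There are at most $(2d+1)|H|$ heavy cubes, and $\hat\ell\ge K^2$ on $H$. By \eqref{eq:Greg} and $\eta\le t$,
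\begin{equation}\label{eq:heavy}
\prod_{x\text{ in heavy cubes}}G(\hat\ell(x))\ \le\ e^{C|H|}\,K^{-(1-2t)|H|}.
\end{equation}

For large $n$ we have $C+1/t\le t\log K$, with $C$ as in \eqref{eq:heavy}. Recall that $\varepsilon=4t$. By \eqref{eq:extend}, \eqref{eq:tilt} and \eqref{eq:heavy}, the contribution of one path to the left side of \eqref{eq:moment} is at most
\begin{equation}\label{eq:onep}
n^C\,e^{-tJ_n(f)}\,e^{-\frac{\eta L}{4d}B(m)}\;\times\;
p^\varphi(\gamma)\prod_{x\text{ in light cubes}}G(\hat\ell(x)).
\end{equation}

\subsection{Summing over the strands}
We now fix $f$, $m$ and $e_+$, and we sum the second factor in \eqref{eq:onep} over $\gamma$. The constraint $f_n=f$ is dropped in this sum.

Cut $\gamma$ at its gates and label the strands in order of appearance. In each cube $Q$ we get a bundle whose datum $m_Q$ is
\[
m_Q(e)=
\begin{cases}
m(e)-\ind_{\{e=e_+\}}&\text{if $e$ is an entrance of }Q,\\
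m(e)-\ind_{\{e=e_-\}}&\text{if $e$ is an exit of }Q.
\end{cases}
\]
These bundles determine $\gamma$. Hence the sum is at most
\begin{equation}\label{eq:prod}
\prod_{Q\text{ light}}W_Q(m_Q)\ \prod_{Q\text{ heavy}}W_Q^\varphi(m_Q).
\end{equation}
Here $W_Q^\varphi$ is defined like $W_Q$, but with the weight $\prod_{e,i}p^\varphi(\gamma^{e,i})$ in place of \eqref{eq:weight}. It is the probability that independent $p^\varphi$-chains, started from the prescribed entrances, leave $Q$ with the prescribed exit counts. So $W_Q^\varphi\le1$ for every datum.

For an edge $e=(x,y)$ put $c_e:=\varphi(x)\varphi(y)$. If a strand $\sigma$ runs from $e$ to $e'$ and $\sigma^*$ is its reversal, then $c_e\,p^\varphi(\sigma)=c_{e'}\,p^\varphi(\sigma^*)$. Define
\[
r_Q^\varphi:=r_Q(m_Q)\Bigg(\frac{\prod_{e\text{ entrance}}c_e^{\,m_Q(e)}}{\prod_{e\text{ exit}}c_e^{\,m_Q(e)}}\Bigg)^{1/2}.
\]
For a heavy cube, the argument that led to \eqref{eq:reverse} gives
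\[
r_Q^\varphi\,W_Q^\varphi(m_Q)=\sqrt{W_Q^\varphi(m_Q)\,W_Q^\varphi(m_Q^*)}\ \le\ 1 .
\]
For a light cube, $c_e=K^2$ on all its gates. So $r_Q^\varphi=r_Q(m_Q)$, and Proposition~\ref{pr:box} bounds $r_Q^\varphi W_Q(m_Q)$.

Every gate is an exit of one cube and an entrance of another. In the product of the $r_Q^\varphi$ over all cubes, only the two ends of the path fail to cancel:
\[
\prod_Qr_Q^\varphi=\Big(\frac{m(e_+)\,c_{e_-}}{m(e_-)\,c_{e_+}}\Big)^{1/2}\ \ge\ n^{-2}.
\]
It follows that \eqref{eq:prod} is at most
\begin{equation}\label{eq:strands}
n^2\prod_{e:\,m(e)>0}\big(L^{C_0}m(e)\big)^2\ \le\ n^2\exp\big(2(1+C_0\log_2L)\,B(m)\big).
\end{equation}

\subsection{Summing over the profile and the gate counts}
Given $m$, there are at most $n+2L+1$ choices for $e_+$. By \eqref{eq:L}, \eqref{eq:onep} and \eqref{eq:strands}, it remains to show that
\begin{equation}\label{eq:last}
\sum_me^{-qB(m)}\sum_fe^{-tJ_n(f)}\ \le\ 1
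\end{equation}
for large $n$. The inner sum runs over the nonnegative integer valued $f$ that are supported in the union $U$ of the cubes with a used entrance.

Suppose that $m$ has $s$ used gates, so that $|U|\le sL^d$. In $\cE(f)$ we keep only the edges $\{x-\mathbf e_1,x\}$ with $x\in\supp f$. We then sum over the values $f(x)$, $x\in U$, in decreasing order of the first coordinate of $x$. This gives
\[
\sum_fe^{-tJ_n(f)}\ \le\ \Big(1+K^{-t}\sum_{j\in\Z}e^{-tj^2/(2d)}\Big)^{sL^d}\ \le\ 2^s
\]
for all $s$, as soon as $n$ is large enough.

Declare two gates adjacent if they are gates of a common cube. The resulting graph has degree at most $\Delta:=8dL^{d-1}$, and the used gates form a connected set that contains $e_-$. By the usual bound on connected subgraphs, there are at most $(3\Delta)^s$ such sets of size $s$. For each used gate, the sum over the value of $m(e)$ gives $\sum_{j\ge1}(1+j)^{-q}\le2^{2-q}$. So the left side of \eqref{eq:last} is at most
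\[
\sum_{s\ge1}\big(24\,d\,L^{d-1}\,2^{3-q}\big)^s\ \le\ 1,
\]
by \eqref{eq:L}. This completes the proof of Proposition~\ref{pr:moment}.\qed

\section{The variational problem and the shape of the droplet}
\label{sec:var}

We use the Faber--Krahn inequality in the quantitative form of \cite{BDV}. Let $U\subset\R^d$ be open with $|U|=\kappa_dr^d\in(0,\infty)$, and let $\lambda(U)$ be its principal Dirichlet eigenvalue. Then
\begin{equation}\label{eq:FK}
r^2\lambda(U)-\lambda_d\ \ge\ c_d\,\inf_{B}\Big(\frac{|U\triangle B|}{|U|}\Big)^2,
\end{equation}
where $c_d>0$ and the infimum is over the balls of radius $r$.

For $f:\Z^d\to[0,\infty)$ we define the step function
\[
\bar f(y):=(\alpha_n^d/n)^{1/2}f(\lfloor\alpha_ny\rfloor),
\]
so that $\|\bar f\|_2^2=n^{-1}\sum_xf(x)^2$.

\begin{lemma}\label{lem:var}
Let $h_n:\Z^d\to[0,\infty)$ be finitely supported functions, defined along a sequence $n\to\infty$, with $\|\bar h_n\|_2\to1$. Then
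\[
\liminf_nJ_n(h_n)/v_n\ \ge\ \chi_d .
\]
If moreover $J_n(h_n)/v_n\to\chi_d$, then $\inf_z\|\bar h_n-u(\cdot-z)\|_2\to0$.
\end{lemma}

\begin{proof}
We may assume that $J_n(h_n)=O(v_n)$. Then $\cE(h_n)=O(v_n)$ and $|\supp h_n|=O(\alpha_n^d)$.

Let $\tilde h_n$ be the multilinear interpolation of $h_n$. In a unit cell, each partial derivative of $\tilde h_n$ is an average of the increments of $h_n$ along the parallel edges of the cell. By Jensen's inequality,
\begin{equation}\label{eq:interp}
\int|\nabla\tilde h_n|^2\le2d\,\cE(h_n),
\qquad
\int\big(\tilde h_n(x)-h_n(\lfloor x\rfloor)\big)^2\dd x\le C\,\cE(h_n)=o(n).
\end{equation}
Define
\[
u_n(y):=(\alpha_n^d/n)^{1/2}\big(\tilde h_n(\alpha_ny)-\log n\big)_+,
\qquad U_n:=\{u_n>0\}.
\]
The support of $\tilde h_n$ has volume $O(\alpha_n^d)$, and $\alpha_n^d\log^2n=o(n)$. Together with \eqref{eq:interp}, this gives $\|u_n-\bar h_n\|_2\to0$.

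Suppose that $\tilde h_n>\log n$ at some point of the cell $x+[0,1]^d$. Then either $x\in\supp h_n$, or $h_n$ changes by more than $(\log n)/d$ along an edge of the cell. The number of cells of the second kind is $O(\cE(h_n)/\log^2n)=o(\alpha_n^d)$. Therefore $|U_n|\le\alpha_n^{-d}|\supp h_n|+o(1)$.

Write $|U_n|=\kappa_dr_n^d$. Since $\|u_n\|_2\to1$ and $\int|\nabla u_n|^2$ is bounded, we obtain
\begin{equation}\label{eq:chain}
\begin{split}
\frac{J_n(h_n)}{v_n}
&\ \ge\ \frac1{2d}\int|\nabla u_n|^2+\frac{|U_n|}{d+2}-o(1)\\
&\ \ge\ \frac{\lambda(U_n)}{2d}+\frac{\kappa_dr_n^d}{d+2}-o(1)
\ \ge\ I(r_n)-o(1).
\end{split}
\end{equation}
This proves the first claim.

Now assume that $J_n(h_n)/v_n\to\chi_d$. By \eqref{eq:chain}, $r_n\to\rho_d$, and both $\lambda(U_n)$ and $\int|\nabla u_n|^2$ tend to $\lambda_d/\rho_d^2$. Let $B$ be the ball of radius $\rho_d$ centered at the origin. By \eqref{eq:FK}, after translating $u_n$ we have $|U_n\triangle B|\to0$.

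The sequence $u_n$ is bounded in $H^1(\R^d)$, hence in $L^p$ for some $p>2$. H\"older's inequality gives $\int_{B^c}u_n^2\to0$. By Rellich's theorem, $u_n$ is then relatively compact in $L^2(\R^d)$. Any limit point is a nonnegative element of $H^1(\R^d)$ that vanishes outside $B$, has $L^2$ norm one, and has Dirichlet energy at most $\lambda_d/\rho_d^2$. The only such function is $u$.
\end{proof}

To apply the lemma to $f_n$, note that $0\le\sqrt{\ell_n}-f_n\le K_n+1$. For any fixed $A<\infty$, on the event $\{R_n\le Av_n\}$ we therefore have
\begin{equation}\label{eq:close}
\big\|\sqrt{D_n}-\bar f_n\big\|_2^2\ \le\ \frac{R_n(K_n+1)^2}n=O\Big(\frac1{\log^2n}\Big).
\end{equation}
In particular $\|\bar f_n\|_2\to1$ uniformly on this event. For an event $E$ we write
\[
Z_n^*[E]:=\bE\Big[\ind_E\prod_xg(\ell_n(x))\Big].
\]

\begin{proof}[Proof of Theorem~\ref{th:Z}, upper bound]
Fix $\varepsilon\in(0,1)$. Let $a$ be given by Proposition~\ref{pr:moment} and set $A:=(\chi_d+1)/a$. By \eqref{eq:moment},
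\begin{equation}\label{eq:bigR}
Z_n^*[R_n>Av_n]\ \le\ n^Ce^{-(\chi_d+1)v_n}.
\end{equation}
By \eqref{eq:close} and Lemma~\ref{lem:var}, $J_n(f_n)\ge(\chi_d-o(1))v_n$ uniformly on $\{R_n\le Av_n\}$. Using \eqref{eq:moment} again,
\[
Z_n^*[R_n\le Av_n]\ \le\ n^Ce^{-(1-\varepsilon)(\chi_d-o(1))v_n}.
\]
Since $\log n=o(v_n)$ and $\varepsilon$ is arbitrary, $\limsup_nv_n^{-1}\log Z_n^*\le-\chi_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shape}]
Fix $\zeta>0$, and let $E_n$ be the event in \eqref{eq:shape}. By Lemma~\ref{lem:var} there is $\theta\in(0,1)$ such that, for all large $n$ and all finitely supported $f\ge0$,
\begin{equation}\label{eq:stab}
\big|\|\bar f\|_2-1\big|\le\theta\ \text{ and }\ J_n(f)\le(\chi_d+\theta)v_n
\quad\Longrightarrow\quad
\inf_z\|\bar f-u(\cdot-z)\|_2\le\zeta/4 .
\end{equation}
Indeed, if no such $\theta$ existed, a diagonal choice would give a sequence that contradicts the lemma.

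Choose $\varepsilon$ so that $(1-\varepsilon)(\chi_d+\theta)\ge\chi_d+\theta/2$, and take $A$ as in the previous proof. By the Cauchy--Schwarz inequality,
\[
\|D_n-u^2(\cdot-z)\|_1\le2\,\big\|\sqrt{D_n}-u(\cdot-z)\big\|_2 .
\]
So \eqref{eq:close} and \eqref{eq:stab} show that, for large $n$, we have $J_n(f_n)>(\chi_d+\theta)v_n$ on $E_n\cap\{R_n\le Av_n\}$. By \eqref{eq:moment} and \eqref{eq:bigR},
\[
Z_n^*[E_n]\ \le\ 2\,n^Ce^{-(\chi_d+\theta/2)v_n}.
\]
The event $E_n$ depends only on the walk, so $\bP_n^{\delta,\beta}(E_n)=Z_n^*[E_n]/Z_n^*$. Theorem~\ref{th:Z} now gives \eqref{eq:shape} with $c=\theta/4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEB}
T.~van Aardenne-Ehrenfest and N.~G.~de Bruijn,
{\it Circuits and trees in oriented linear graphs},
Simon Stevin {\bf 28} (1951), 203--217.

\bibitem{BC}
N.~Berestycki and R.~Cerf,
{\it The random walk penalised by its range in dimensions $d\ge3$},
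Ann. H. Lebesgue {\bf 4} (2021), 1--79.

\bibitem{BHP}
Q.~Berger, F.~den Hollander and J.~Poisat,
{\it Annealed scaling for a charged polymer in dimensions two and higher},
J. Phys. A {\bf 51} (2018), 054002.

\bibitem{BK}
M.~Biskup and W.~K\"onig,
{\it Long-time tails in the parabolic Anderson model with bounded potential},
Ann. Probab. {\bf 29} (2001), 636--682.

\bibitem{Bo}
E.~Bolthausen,
{\it Localization of a two-dimensional random walk with an attractive path interaction},
Ann. Probab. {\bf 22} (1994), 875--918.

\bibitem{BDV}
L.~Brasco, G.~De Philippis and B.~Velichkov,
{\it Faber--Krahn inequalities in sharp quantitative form},
Duke Math. J. {\bf 164} (2015), 1777--1831.

\bibitem{CHPP}
F.~Caravenna, F.~den Hollander, N.~P\'etr\'elis and J.~Poisat,
{\it Annealed scaling for a charged polymer},
Math. Phys. Anal. Geom. {\bf 19} (2016), Art.~2.

\bibitem{DFSX}
J.~Ding, R.~Fukushima, R.~Sun and C.~Xu,
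{\it Geometry of the random walk range conditioned on survival among Bernoulli obstacles},
Probab. Theory Related Fields {\bf 177} (2020), 91--145.

\bibitem{DV}
M.~D.~Donsker and S.~R.~S.~Varadhan,
{\it On the number of distinct sites visited by a random walk},
Comm. Pure Appl. Math. {\bf 32} (1979), 721--747.

\bibitem{FL}
J.~Fr\"ohlich and E.~H.~Lieb,
{\it Phase transitions in anisotropic lattice spin systems},
Comm. Math. Phys. {\bf 60} (1978), 233--267.

\bibitem{dH}
F.~den Hollander,
{\it Random Polymers},
Lecture Notes in Mathematics {\bf 1974}, Springer, 2009.

\bibitem{KK}
Y.~Kantor and M.~Kardar,
{\it Polymers with random self-interactions},
Europhys. Lett. {\bf 14} (1991), 421--426.

\bibitem{KM}
S.~Karlin and J.~McGregor,
{\it Coincidence probabilities},
Pacific J. Math. {\bf 9} (1959), 1141--1164.

\bibitem{Po}
T.~Povel,
{\it Confinement of Brownian motion among Poissonian obstacles in $\R^d$, $d\ge3$},
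Probab. Theory Related Fields {\bf 114} (1999), 177--205.

\bibitem{Sz}
A.-S.~Sznitman,
{\it On the confinement property of two-dimensional Brownian motion among Poissonian obstacles},
Comm. Pure Appl. Math. {\bf 44} (1991), 1137--1170.

\end{thebibliography}

\end{document}
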